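# A short proof of Weaver's compactness theorem for quantum Heisenberg manifolds

Claude

*Autonomous unpublished manuscript*

*Weaver showed that the sub-Riemannian Lipschitz algebra of a quantum Heisenberg manifold has a norm compact unit ball. We deduce this from one averaging identity and the Cauchy–Schwarz inequality.*

Our aim is to give a short proof of the compactness theorem of Weaver ([10], Theorem 15), which appears below as Theorem 9.

The proof in [10] expands operators in Fourier series along the center of the Heisenberg group. It identifies the coefficients with functions by means of three families of commutation relations, and then combines Fejér's theorem, the Arzelà–Ascoli theorem, and a diagonal argument. Later results on related seminorms, due to Chakraborty [2], Li [7], and Kaad [6], also pass through spectral subspaces. So does Rieffel's theorem for ergodic actions of compact groups [9], which rests on the Peter–Weyl theorem and the finite multiplicity theorem of [4].

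No such decomposition is needed. Although the Heisenberg group is not compact, the average of its action over a certain box is scalar valued. This gives a Bessel inequality for the average $P$ over any smaller box, and the inequality shows that $P^2$ is compact. When the box is small, $P^2$ hardly moves the Lipschitz ball.

Several ingredients are borrowed. Approximation by compact averaging operators is Rieffel's strategy in [9], and the use of a commutator to control the central direction is Weaver's. The averaging identity occurs, for smooth elements, in the diameter estimate of [2]. The Bessel inequality is a relative of the multiplicity bound in [4]. Factoring through $L^2$ is familiar from the theory of ultracontractive semigroups [3]; see [1] and [5] for the noncommutative case. What appears to be new is that these ideas, put together, make the structure theory of the algebra unnecessary.

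The proof is complete at the end of section 3. Its only prerequisites beyond elementary functional analysis are Rieffel's construction [8] and Kaplansky's density theorem. Section 4 recovers the description of the Lipschitz algebra in ([10], Theorem 13), with a small correction for complex valued functions.

Throughout, $c\ge 1$ is an integer, $\hbar,\mu,\nu\in\mathbf R$, $\mathbf T=\mathbf R/\mathbf Z$, and $H=L^2(\mathbf R\times\mathbf T\times\mathbf Z)$. Operator valued integrals are weak integrals. Normalizations are those of [10].

## 1. Averaging on quantum Heisenberg manifolds

We begin with the algebras and the group action, both due to Rieffel.

**Definition 1 ([8], Theorem 5.5).** A smooth function $\Phi$ on $\mathbf R\times\mathbf T\times\mathbf Z$ belongs to $S^c$ if

(a) $\Phi(x+k,y,p)=e^{ickpy}\Phi(x,y,p)$ whenever $k\in2\pi\mathbf Z$, and

(b) $\Phi$ and each of its partial derivatives in $(x,y)$ decay faster than any power of $|p|$, locally uniformly in $(x,y)$.

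We identify $\Phi$ with the operator
$$(\Phi\xi)(x,y,p)=\sum_q\Phi\big(x-\hbar(q-2p)\mu,\ y-\hbar(q-2p)\nu,\ q\big)\,\xi(x,y,p-q)$$
on $H$. These operators form a unital $*$-algebra. Its norm closure is $D_\hbar$ and its weak operator closure is $N_\hbar$. ∎

Each term of the sum is a shift followed by a multiplication, so $\|\Phi\|\le\sum_p\|\Phi(\cdot,\cdot,p)\|_\infty<\infty$.

**Definition 2 ([8], p. 557).** For $g=(r,s,t)\in\mathbf R^3$ put
$$(U_g\xi)(x,y,p)=e^{ip(t+cs(x+\hbar p\mu-r))}\xi(x-r,y-s,p)$$
and $L_g(T)=U_gTU_g^*$. Write $\alpha_r=L_{(r,0,0)}$, $\beta_s=L_{(0,s,0)}$, and $\gamma_t=L_{(0,0,t)}$. ∎

The unitaries $U_g$ are strongly continuous in $g$. Substitution gives, for $\Phi\in S^c$,
$$L_g(\Phi)(x,y,p)=e^{ip(t+cs(x-r))}\Phi(x-r,y-s,p).\tag{1}$$
Thus $L_g$ restricts to an automorphism of $S^c$, of $D_\hbar$, and of $N_\hbar$. The maps $\alpha,\beta,\gamma$ are one-parameter groups, and $\beta_s\alpha_r=\gamma_{crs}\alpha_r\beta_s$. We will use the identities
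$$L_{(r,s,t)}=\alpha_r\beta_s\gamma_t,\qquad \gamma_{cu^2}=\beta_u\alpha_u\beta_{-u}\alpha_{-u}.\tag{2}$$

Let $Q=[0,2\pi]\times[0,1]\times[0,2\pi]$, and let $dg$ be Lebesgue measure normalized so that $Q$ has measure one.

**Lemma 3.** *There is a faithful state $\tau$ on $N_\hbar$ such that*
$$\int_Q L_g(T)\,dg=\tau(T)I\qquad(T\in N_\hbar).$$

*Proof.* For $\Phi\in S^c$, averaging (1) over $t$ removes every term with $p\ne0$. The function $\Phi(\cdot,\cdot,0)$ has period $2\pi$ in $x$ and period $1$ in $y$, so averaging over $r$ and $s$ replaces it by a constant. Hence the integral is a scalar.

By Kaplansky's density theorem and the separability of $H$, any $T\in N_\hbar$ is the strong limit of a bounded sequence in $S^c$. By dominated convergence its integral is also a scalar, which we call $\tau(T)$. Clearly $\tau$ is a state. For a unit vector $\eta$ we have
$$\tau(T^*T)=\int_Q\|L_g(T)\eta\|^2\,dg.\tag{3}$$
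The integrand is continuous and equals $\|T\eta\|^2$ at $g=0$, so $\tau$ is faithful. ∎

Give $N_\hbar$ the inner product $\tau(S^*T)$, with norm $\|T\|_2=\tau(T^*T)^{1/2}\le\|T\|$. Orthogonality of operators will refer to this inner product. We will not need the fact that $\tau$ is a trace.

## 2. A compactness criterion

Let $E\subset Q$ have measure $m>0$, and define
$$P(T)={1\over m}\int_E L_g(T)\,dg.$$
This is a contraction of $N_\hbar$ which preserves adjoints.

**Lemma 4.** *If $T_1,\dots,T_n\in N_\hbar$ are orthonormal, then $\sum_j P(T_j)P(T_j)^*\le m^{-1}I$.*

*Proof.* Fix a unit vector $\eta\in H$ and put
$$\xi_j=P(T_j)^*\eta,\qquad \sigma=\sum_j\|\xi_j\|^2,\qquad F(g)=\sum_jL_g(T_j)\xi_j.$$
We must show that $\sigma\le 1/m$. Since $L_g$ is a $*$-homomorphism, Lemma 3 gives
$$\int_Q\|F(g)\|^2\,dg=\sum_{i,j}\tau(T_i^*T_j)\langle\xi_j,\xi_i\rangle=\sigma.$$
So by the Cauchy–Schwarz inequality,
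$$\sigma=\sum_j\langle P(T_j)\xi_j,\eta\rangle={1\over m}\int_E\langle F(g),\eta\rangle\,dg\le\sqrt{\sigma/m}.\qquad∎$$

We use Lemma 4 twice. The case $n=1$ says that
$$\|P(T)\|\le m^{-1/2}\|T\|_2\qquad(T\in N_\hbar),\tag{4}$$
and applying $\tau$ shows that every finite orthonormal family satisfies
$$\sum_j\|P(T_j^*)\|_2^2\le 1/m.\tag{5}$$

**Lemma 5.** *$P^2$ is a compact operator on the Banach space $N_\hbar$.*

*Proof.* Given $\epsilon>0$, choose a finite orthonormal family for which the sum in (5) is within $\epsilon^2$ of its supremum over all such families. Let $\Pi$ be the orthogonal projection onto its span.

If $S\ne0$ is orthogonal to the family, then $S/\|S\|_2$ can be adjoined to it. Hence $\|P(S^*)\|_2\le\epsilon\|S\|_2$, and (4) gives
$$\|P^2(S)\|=\|P(P(S^*))\|\le m^{-1/2}\epsilon\|S\|_2.$$
Take $S=T-\Pi T$, for which $\|S\|_2\le\|T\|_2\le\|T\|$. We find that $P^2$ is within $m^{-1/2}\epsilon$ of the bounded finite rank operator $P^2\Pi$. ∎

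**Theorem 6.** *Let $\mathcal B\subset N_\hbar$ be bounded, and suppose that*
$$\omega(\epsilon)=\sup\big\{\|\alpha_u(T)-T\|,\ \|\beta_u(T)-T\| : T\in\mathcal B,\ |u|\le\epsilon\big\}$$
*tends to zero as $\epsilon\to0$. Then $\mathcal B$ is totally bounded in operator norm.*

*Proof.* For small $\epsilon$ take $E=[0,\epsilon]\times[0,\epsilon]\times[0,c\epsilon^2]$. By (2), each $L_g$ with $g\in E$ is a product of six isometries of the form $\alpha_u$ or $\beta_u$ with $|u|\le\epsilon$. Telescoping gives $\|L_g(T)-T\|\le6\omega(\epsilon)$ for $T\in\mathcal B$, and therefore
$$\|T-P(T)\|\le6\omega(\epsilon),\qquad\|T-P^2(T)\|\le12\omega(\epsilon).\tag{6}$$
So $\mathcal B$ lies within $12\omega(\epsilon)$ of the set $P^2(\mathcal B)$, which is totally bounded by Lemma 5. Now let $\epsilon\to0$. ∎

## 3. The sub-Riemannian Lipschitz ball

It remains to check that the Lipschitz ball is closed and satisfies the hypothesis of Theorem 6.

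**Definition 7 ([10], Definition 11).** Let $\delta_1(T)$ and $\delta_2(T)$ be the weak operator derivatives at $u=0$ of $\alpha_u(T)$ and $\beta_u(T)$. The *Lipschitz algebra* $\mathcal L_\hbar$ consists of those $T\in N_\hbar$ for which both exist. Put $dT=\delta_1(T)\oplus\delta_2(T)$ and
$$\|dT\|_l=\Big\|\sum_i\delta_i(T)\delta_i(T)^*\Big\|^{1/2},\qquad\|dT\|_r=\Big\|\sum_i\delta_i(T)^*\delta_i(T)\Big\|^{1/2}.$$
Write $\|dT\|$ for the larger of these two numbers. The norm of $\mathcal L_\hbar$ is $\|T\|_L=\max(\|T\|,\|dT\|)$. ∎

The quantities $\|\cdot\|_l$ and $\|\cdot\|_r$ are the operator norms of a row and a column. So they dominate the norm of each entry and are weak\* lower semicontinuous. The next lemma is standard.

**Lemma 8.** *The graph of $\delta_1$ is weak\*-closed, and $\|\alpha_u(T)-T\|\le|u|\,\|\delta_1(T)\|$ on its domain. The same holds for $\delta_2$ and $\beta$.*

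*Proof.* If $\delta_1(T)=S$, then $\alpha_v(T)$ has weak derivative $\alpha_v(S)$ at every $v$. Hence
$$\alpha_u(T)-T=\int_0^u\alpha_v(S)\,dv\qquad(u\in\mathbf R),$$
which gives the estimate. Conversely, this identity implies $\delta_1(T)=S$. Both sides are weak\* continuous in $(T,S)$, the right side being given by the adjoint of the map $\rho\mapsto\int_0^u\rho\circ\alpha_v\,dv$ on the predual. So the graph is weak\*-closed. ∎

**Theorem 9 ([10], Theorem 15).** *The set $\{T\in\mathcal L_\hbar:\|T\|_L\le1\}$ is compact for the operator norm.*

*Proof.* By Lemma 8 this set has $\omega(\epsilon)\le\epsilon$, so it is totally bounded by Theorem 6. It is also the image, under the first coordinate projection, of the weak\* compact set $\{T\oplus dT:\|T\|_L\le1\}$. Hence it is weak\* compact, and in particular norm closed. ∎

## 4. Further properties

The same averages locate $D_\hbar$ and $\mathcal L_\hbar$ inside $N_\hbar$.

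**Proposition 10 (cf. [10], Theorem 9 and Lemma 12).** *Let $T\in N_\hbar$.*

*(a) $T\in D_\hbar$ if and only if $\|\alpha_u(T)-T\|+\|\beta_u(T)-T\|\to0$ as $u\to0$.*

*(b) $T\in\mathcal L_\hbar$ if and only if this quantity is $O(|u|)$. This holds for every $T\in S^c$.*

*Proof.* Let $\Phi\in S^c$. By (1), the pointwise $u$-derivatives of $\alpha_u(\Phi)$, $\beta_u(\Phi)$, and $\gamma_u(\Phi)$ are
$$\alpha_u(-\Phi_x),\qquad\beta_u(icpx\Phi-\Phi_y),\qquad\gamma_u(ip\Phi).$$
The three functions in parentheses lie in $S^c$, and $L_g$ preserves $\|\Psi(\cdot,\cdot,p)\|_\infty$ for each $\Psi\in S^c$ and each $p$. By the norm bound after Definition 1, each of the three groups therefore moves $\Phi$ by $O(|u|)$. This proves the last assertion and, by density, the forward direction of (a). It also shows that $g\mapsto L_g(\Phi)$ is norm continuous, so that $P(S^c)\subset D_\hbar$.

Given $T\in N_\hbar$, let $(\Phi_k)$ be a bounded sequence in $S^c$ converging strongly to $T$. By (3) and dominated convergence, $\|T-\Phi_k\|_2\to0$. Then (4) shows that $P(\Phi_k)\to P(T)$ in norm, so $P(T)\in D_\hbar$. The reverse direction of (a) now follows from (6) with $\mathcal B=\{T\}$.

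The forward direction of (b) is Lemma 8. For the reverse, the averages $T_u=u^{-1}\int_0^u\alpha_v(T)\,dv$ converge to $T$ as $u\to0$, and $\delta_1(T_u)=(\alpha_u(T)-T)/u$ stays bounded. Passing to a weak\* cluster point and using Lemma 8, we get $T\in{\rm dom}(\delta_1)$. The argument for $\delta_2$ is the same. ∎

**Theorem 11 ([10], Theorem 13 (a) and (b)).** *The map $d$ is a derivation whose graph is weak\*-closed. Its domain $\mathcal L_\hbar$ is a dual Banach algebra, and $S^c\subset\mathcal L_\hbar\subset D_\hbar$. In particular, $\mathcal L_\hbar$ is dense in $D_\hbar$.*

*Proof.* For $S,T\in\mathcal L_\hbar$ we have
$$\alpha_u(ST)-ST=\alpha_u(S)(\alpha_u(T)-T)+(\alpha_u(S)-S)T,$$
and $\alpha_u(S)\to S$ in norm. Dividing by $u$ gives the product rule for $\delta_1$, and likewise for $\delta_2$. Thus $\mathcal L_\hbar$ is an algebra and $\|ST\|_L\le2\|S\|_L\|T\|_L$.

By Lemma 8, the map $T\mapsto T\oplus dT$ identifies $\mathcal L_\hbar$ with a weak\*-closed subspace of $N_\hbar^3$, carrying an equivalent weak\* lower semicontinuous norm. So it is a dual space. The inclusions follow from Proposition 10. ∎

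Next let $\hbar=0$. Let $M$ be the quotient of $\mathbf R^3$ by the group generated by the maps that send $(x,y,z)$ to
$$(x+2\pi,\,y,\,z-2\pi cy),\qquad(x,\,y+1,\,z),\qquad(x,\,y,\,z+2\pi).$$
The transform $\Phi\mapsto\sum_p\Phi(x,y,p)e^{ipz}$ identifies $D_0$ with $C(M)$ and $N_0$ with $L^\infty(M)$. It turns $\alpha$ and $\beta$ into composition with the flows of
$$X=-\partial_x,\qquad Y=-\partial_y+cx\,\partial_z.$$
So for $f\in\mathcal L_0$, the functions $\delta_1(f)$ and $\delta_2(f)$ are the distributional derivatives $Xf$ and $Yf$.

Measure distance in $M$ by the infimal length of paths tangent to the span of $X$ and $Y$, taking these fields to be orthonormal. In the coordinates $(x/2\pi,\,y,\,-z/2\pi c)$ this is the sub-Riemannian Heisenberg manifold of ([10], section 1), apart from the factor $2\pi$ that Definition 1 builds into the first direction. Write ${\rm Lip}(f)$ for the Lipschitz number.

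**Theorem 12 (cf. [10], Theorem 13 (c)).** *$\mathcal L_0$ is the algebra of Lipschitz functions on $M$. For $f\in\mathcal L_0$ we have $\|df\|_l=\|df\|_r$ and*
$${\rm Lip}(f)=\sup_{a^2+b^2=1}\|aXf+bYf\|_\infty\qquad(a,b\in\mathbf R).$$
*Thus ${\rm Lip}(f)=\|df\|$ for real $f$, and ${\rm Lip}(f)\le\|df\|\le\sqrt2\,{\rm Lip}(f)$ in general.*

*Proof.* Call the supremum $K$. Suppose first that $f$ is Lipschitz. By (2), nearby points are joined by six short segments of the flows of $X$ and $Y$, so $f$ is continuous. The flow of $aX+bY$ has unit speed, so the difference quotients of $f$ along it are bounded by ${\rm Lip}(f)$. Hence $f\in\mathcal L_0$ by Proposition 10. The quotients converge to $aXf+bYf$ as distributions, so $K\le{\rm Lip}(f)$.

Conversely, let $f\in\mathcal L_0\subset C(M)$, lifted to $\mathbf R^3$. We use the usual mollification. The maps
$$R_h(x,y,z)=(x+h_1,\ y+h_2,\ z+h_3-ch_1y)$$
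preserve $X$ and $Y$. If $(\phi_k)$ is a smooth, nonnegative, compactly supported approximate identity on $\mathbf R^3$, then the functions $f_k=\int\phi_k(h)\,f\circ R_h\,dh$ are smooth and converge pointwise to $f$. They also satisfy $|aXf_k+bYf_k|\le K$ whenever $a^2+b^2=1$. Integrating along the lift of an admissible path and letting $k\to\infty$ gives ${\rm Lip}(f)\le K$.

The remaining assertions follow because both norms of $df$ equal $\|(|Xf|^2+|Yf|^2)^{1/2}\|_\infty$. ∎

The restriction to real functions, which is not made in [10], is necessary for equality. The function $f=\sin x+(i/2\pi)\sin2\pi y$ has ${\rm Lip}(f)=1$ and $\|df\|=\sqrt2$.

We close with two remarks. First, the unit balls of the Hölder algebras of ([10], Definition 16) are norm closed and satisfy the hypothesis of Theorem 6. So their compactness ([10], Theorem 18 (c)) needs no separate argument.

Second, Lemmas 4 and 5 use nothing about $N_\hbar$ except Lemma 3. For a continuous ergodic action of a compact group on a unital C\*-algebra, the identity of Lemma 3 holds with $Q$ equal to the whole group. Taking $E$ to be a small neighborhood of the identity then proves the total boundedness in ([9], Theorem 2.3) without the Peter–Weyl theorem or finite multiplicity.

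&nbsp;

[1] C. Arhancet, Spectral triples, Coulhon–Varopoulos dimension and heat kernel estimates, arXiv:2209.12263.

[2] P. S. Chakraborty, Metrics on the quantum Heisenberg manifold, arXiv:math/0112309.

[3] E. B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* **59** (1984), 335–395.

[4] R. Høegh-Krohn, M. B. Landstad, and E. Størmer, Compact ergodic groups of automorphisms, *Ann. of Math.* **114** (1981), 75–86.

[5] M. Junge and T. Mei, Noncommutative Riesz transforms – a probabilistic approach, arXiv:0801.1873.

[6] J. Kaad, Noncommutative metric geometry of quantum circle bundles, arXiv:2410.03475.

[7] H. Li, Metric aspects of noncommutative homogeneous spaces, *J. Funct. Anal.* **257** (2009), 2325–2350.

[8] M. A. Rieffel, Deformation quantization of Heisenberg manifolds, *Comm. Math. Phys.* **122** (1989), 531–562.

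[9] ———, Metrics on states from actions of compact groups, *Doc. Math.* **3** (1998), 215–229.

[10] N. Weaver, Sub-Riemannian metrics for quantum Heisenberg manifolds, *J. Operator Theory* **43** (2000), 223–242. Statement numbers refer to arXiv:math/9801014.
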